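\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Refl}{Ref}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ratdeg}{rat.deg}
\DeclareMathOperator{\refdeg}{ref.deg}

\title{The Dixmier-Moeglin equivalence in codimension one\\ for iterated Ore extensions}
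\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Dixmier-Moeglin equivalence asserts that the primitive, rational, and locally closed prime ideals of a noetherian algebra coincide. It holds for many quantum algebras, usually thanks to a torus action, but it can fail for a single Ore extension of a commutative affine algebra.

We prove that it never fails in codimension one. Let $S$ be any iterated Ore extension of a commutative affine algebra in characteristic zero, with arbitrary automorphisms and skew derivations. Then a prime ideal $P$ of $S$ is rational if and only if $S/P$ has finitely many reflexive prime ideals. This is a noncommutative form of the theorems of Jouanolou-Hrushovski and Cantat on invariant hypersurfaces.

It follows that normal separation implies the Dixmier-Moeglin equivalence for all of these algebras, with no hypothesis of symmetry or growth. For the prime ones of PBW type, so do catenarity and Tauvel's height formula together. Over an uncountable field, the rationality degree of every prime ideal can be read off from the reflexive primes.
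\end{abstract}

\section{Introduction}
We work over a field $\K$ of characteristic zero. Noetherian means left and right noetherian, modules are right modules unless we say otherwise, and ``almost all'' means all but finitely many.

Dixmier's approach to representation theory begins by asking which prime ideals of an algebra are primitive. For a prime ideal $P$ of a noetherian $\K$-algebra $R$, there are two natural tests.
\begin{itemize}
\item $P$ is \emph{locally closed} if the nonzero prime ideals of $R/P$ have nonzero intersection.
\item $P$ is \emph{rational} if the centre $\mc Z(\Frac R/P)$ of the Goldie quotient ring is algebraic over $\K$.
\end{itemize}
The algebra $R$ satisfies the \emph{Dixmier-Moeglin equivalence} when both tests detect exactly the primitive ideals. If $R$ satisfies the noncommutative Nullstellensatz, then locally closed primes are primitive and primitive ideals are rational \cite[Lemma II.7.15]{BG}. The problem is therefore to show that there are few primes above a rational prime.

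This was done for enveloping algebras by Dixmier and Moeglin \cite{Dixmier,Moeglin,IS}. Goodearl and Letzter \cite{GL} did it for algebras on which a torus acts with finitely many invariant primes. Bell, Launois, and Nolan \cite{BLN} introduced a strong form of the equivalence which concerns every prime ideal $P$. It involves the \emph{rationality degree} $\ratdeg P$, the transcendence degree of $\mc Z(\Frac R/P)$ over $\K$. They proved this strong form for quantum Schubert cells, again using a torus, and it has since been studied for quantum semisimple groups \cite{Raz}.

Many of these algebras are iterated Ore extensions, but little is known about such extensions in the absence of symmetry. The equivalence can fail for $R[x^{\pm1};\sigma]$ and for $R[x;\delta]$ with $R$ commutative and affine \cite{Lorenz,BLLM}. Bell, Wu, and Wu \cite{BWW} showed that it passes from $R$ to $R[x;\sigma]$ or $R[x;\delta]$ under hypotheses which include that all primes of $R$ are completely prime and that $\sigma$ or $\delta$ preserves a finite-dimensional generating subspace. Bell, Burkhardt, and Priebe \cite{BBP} proved it for Ore extensions of commutative affine domains in Gelfand-Kirillov dimension less than four.

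Our aim is to identify the part of the equivalence which holds for \emph{every} iterated Ore extension.

\begin{definition}
An \emph{Ore tower} is the last term of a sequence $R_0,\ldots,R_n$ in which $R_0$ is a commutative affine $\K$-algebra and each $R_i$ is a homomorphic image of an Ore extension $R_{i-1}[x_i;\sigma_i,\delta_i]$. Here $\sigma_i$ is any $\K$-algebra automorphism and $\delta_i$ is any $\K$-linear $\sigma_i$-derivation.
\end{definition}

Skew Laurent extensions are allowed, since $R[x^{\pm1};\sigma]$ is a factor of $R[x;\sigma][x';\sigma^{-1}]$. Ore towers thus include the quantum Schubert cells, all Cauchon-Goodearl-Letzter extensions, the group algebras of poly-$\mathbb Z$ groups, and the two counterexamples above.

For a nonzero ideal $I$ of a prime noetherian ring $T$, set
\[
I^*=\{x\in\Frac T\mid xI\subseteq T\},\qquad I^{**}=\{x\in \Frac T\mid I^*x\subseteq T\}.
\]
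The ideal $I$ is \emph{reflexive} if $I^{**}=I$. We write $\Refl T$ for the set of nonzero reflexive prime ideals of $T$. These play the role of prime divisors: in a commutative normal domain they are the primes of height one.

\begin{theorem}\label{A}
A prime ideal $P$ of an Ore tower $S$ is rational if and only if $\Refl(S/P)$ is finite.
\end{theorem}

For one extension $R[x;\delta]$ or $R[x^{\pm1};\sigma]$ of a commutative domain, this is essentially the theorem of Jouanolou and Hrushovski \cite{Jou} or of Cantat \cite{Cantat} on invariant hypersurfaces; see also \cite{BRS,BMT}. The closest precedent is the weak Poisson Dixmier-Moeglin equivalence of Bell, Launois, Le\'on S\'anchez, and Moosa \cite{BLLM}. Those results concern commutative rings with operators, and we use two of them as input. The new point is to deal with noncommutative coefficient rings and arbitrary skew derivations. Primes then need not be completely prime, and their contractions need not be invariant or even semiprime.

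Theorem \ref{A} shows that the full equivalence follows from other familiar properties of quantum algebras. An algebra has \emph{normal separation} if every nonzero prime ideal of every prime factor contains a nonzero normal element. It satisfies \emph{Tauvel's height formula} if $\GKdim S/P+\operatorname{ht}P=\GKdim S$ for all primes $P$. We say that $S$ is of \emph{PBW type} if it has a filtration whose associated graded algebra is a graded factor of a quantum affine space with generators of positive degrees.

\begin{theorem}\label{B}
An Ore tower $S$ satisfies the Dixmier-Moeglin equivalence in each of the following cases:
\begin{enumerate}[(i)]
\item $S$ has normal separation;
\item $S$ is prime, catenary, and of PBW type, and it satisfies Tauvel's height formula.
\end{enumerate}
\end{theorem}

Goodearl and Lenagan \cite{GLen} deduced catenarity and Tauvel's formula from normal separation under homological hypotheses. Theorem \ref{B} adds the Dixmier-Moeglin equivalence to the list of consequences. We also prove a version of Theorem \ref{A} for all rationality degrees, in the spirit of \cite{BLN} (Theorem \ref{strong}).

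The proof is an induction on the length of the tower, for which we use the following property.

\begin{definition}
A noetherian $\K$-algebra $R$ satisfies the \emph{weak Dixmier-Moeglin equivalence} if $\Refl((R\otimes\K')/P)$ is finite whenever $\K'$ is an extension field of $\K$ and $P$ is a prime of $R\otimes\K'$ which is rational over $\K'$.
\end{definition}

In contrast with the usual equivalence, this property passes from a strongly noetherian algebra to all of its Ore extensions (Theorem \ref{ascent}). We do not know whether it holds for every affine strongly noetherian algebra.

Section \ref{s:general} contains general results on reflexive primes, and Section \ref{s:comm} records the commutative input. In Section \ref{s:primer} we describe the prime factors of an arbitrary Ore extension. The inductive step occupies Section \ref{s:ascent}, and Theorems \ref{A} and \ref{B} are proved in Section \ref{s:towers}.

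\section{General results on reflexive prime ideals}\label{s:general}

For a module $X$ over a noetherian ring $R$, let $\Ass X$ be the set of primes $\fq$ such that $X$ contains a nonzero torsion-free $R/\fq$-module. This can be smaller than the usual set of associated primes. We use the following standard facts; see \cite{GW}.
\begin{enumerate}[({A}1)]
\item If $X'\subseteq X$, then $\Ass X'\subseteq\Ass X\subseteq\Ass X'\cup\Ass(X/X')$. If $X$ is noetherian, then $\Ass X$ is finite.
\item If $N$ is a nonzero torsion-free $R/\fq$-module, then $R/\fq$ embeds in some $N^s$. Hence $c\in R$ acts injectively on $N$ if and only if $c$ is regular modulo $\fq$.
\item If $X$ is a nonzero bimodule which is noetherian on the left, then $R/\ann X$ embeds in some $X^s$. Hence $\Ass X$ is nonempty, and it contains $\ann X$ if this ideal is prime.
\end{enumerate}

\subsection{Reflexive primes are in general position}
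In this subsection $T$ is a prime noetherian algebra. For a $T$-module $L$ and $\fp\in\Refl T$, set
\[
\widehat L=L\otimes_T\Frac T,\qquad L(\fp)=L\otimes_T\Frac(T/\fp).
\]

\begin{lemma}\label{lattice}
We have $\Refl T=\Ass(\widehat T/T)$. If $L$ is any nonzero finitely generated torsion-free $T$-module, then $\Ass(\widehat L/L)$ differs from $\Refl T$ by a finite set.
\begin{proof}
Let $\fp$ be a nonzero prime. The annihilator of $\fp$ in $\widehat T/T$ is the bimodule $\fp^*/T$. It is noetherian on the left, because $\fp^*\subseteq Tc^{-1}$ for any regular $c\in\fp$. Its right annihilator is $\fp^{**}$. The first claim now follows from (A3).

For the second, replace $L$ by a power, so that $\widehat L\cong\widehat T^b$. Clearing denominators gives $L'\subseteq L\subseteq L''$, where $L'$ and $L''$ are each generated by a $\widehat T$-basis of $\widehat L$. Both $\widehat L/L'$ and $\widehat L/L''$ are isomorphic to $(\widehat T/T)^b$, and $L''/L'$ is noetherian. Apply (A1).
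\end{proof}
\end{lemma}

\begin{lemma}\label{generic}
A regular element $c$ of $T$ is regular modulo almost all $\fp\in\Refl T$. In particular, a nonzero ideal of $T$ lies in only finitely many reflexive primes.
\begin{proof}
Suppose that there are infinitely many exceptions. Choose $\fp_1,\fp_2,\ldots$ among them, each maximal among those not yet chosen, so that $\fp_j\not\subseteq\fp_k$ for $j<k$. By Lemma \ref{lattice} and (A2), there is a nonzero $n_k\in\widehat T/T$ which generates a torsion-free $T/\fp_k$-module and satisfies $n_kc=0$. Thus $n_k$ lies in the noetherian left module $Tc^{-1}/T$. The left submodules
\[
X_k=\{n\in Tc^{-1}/T\mid n(\fp_1\cap\cdots\cap\fp_k)=0\}
\]
form an ascending chain with $n_k\in X_k\setminus X_{k-1}$, which is impossible.
\end{proof}
\end{lemma}

Although we cannot in general localise at a reflexive prime, Lemma \ref{generic} allows us to specialise any finite amount of data.

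\begin{lemma}\label{specialise}
Let $L$ be a nonzero finitely generated torsion-free $T$-module.
\begin{enumerate}[(i)]
\item If a map $L\to L'$ of finitely generated modules induces an isomorphism $\widehat L\to\widehat{L'}$, then $L(\fp)\to L'(\fp)$ is an isomorphism for almost all $\fp\in\Refl T$.
\item $L(\fp)\neq0$ for almost all $\fp\in\Refl T$.
\item Each $a\in\End\widehat L$ induces an endomorphism $a_\fp$ of $L(\fp)$ for almost all $\fp$, with $a_\fp(x\otimes\xi)=ax\otimes\xi$ whenever $x,ax\in L$. Any given polynomial relation over $\K$ among elements of $\End\widehat L$ holds among the induced endomorphisms for almost all $\fp$.
\end{enumerate}
\begin{proof}
Set $\Pi=\prod_\fp\Frac(T/\fp)\big/\bigoplus_\fp\Frac(T/\fp)$, where $\fp$ runs over $\Refl T$. By Lemma \ref{generic}, the map $T\to\Pi$ extends to $\widehat T$. For every finitely generated, hence finitely presented, module $X$ we get
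\[
\textstyle\prod_\fp X(\fp)\big/\bigoplus_\fp X(\fp)\cong X\otimes_T\Pi\cong\widehat X\otimes_{\widehat T}\Pi .
\]
A family of maps induces an isomorphism (respectively zero) on these quotients only if almost all of its members are isomorphisms (respectively zero). This proves (i). For (ii), apply (i) to a map $T^b\to L^s$ which becomes an isomorphism over $\widehat T$.

For (iii), set $L'=L+aL$. Define $a_\fp$ to be $a\otimes1\colon L(\fp)\to L'(\fp)$ followed by the inverse of the isomorphism induced by $L\subseteq L'$. The family $(a_\fp)$ induces $a\otimes1$ on $\widehat L\otimes\Pi$, and the last claim follows.
\end{proof}
\end{lemma}

\subsection{Reflexive primes and the centre}
Let $B$ be a prime noetherian algebra, let $Z=\mc Z(\Frac B)$, and let $\fq$ be a prime of $B$. Set
\[
\mc O_\fq=\{z\in Z\mid zI\subseteq B\text{ for some ideal }I\not\subseteq\fq\}.
\]
Given such $z$ and $I$, the rule $\overline a\mapsto\overline{za}$ is a well-defined bimodule map from $(I+\fq)/\fq$ to $B/\fq$. It is therefore multiplication by an element $\chi_\fq(z)$ of $\mc Z(\Frac B/\fq)$, and $\chi_\fq$ is a ring homomorphism. If $\chi_\fq(z)\neq0$, then $zI\not\subseteq\fq$, so $z^{-1}\in\mc O_\fq$. Thus $\mc O_\fq$ is a local ring with maximal ideal $\ker\chi_\fq$.

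An algebra $R$ is \emph{strongly noetherian} if $R\otimes C$ is noetherian for every commutative noetherian $\K$-algebra $C$. This property passes to factor rings, Ore extensions, and extensions of the base field. We need two of its consequences.

First, if $C$ is a commutative affine domain, then every finitely generated $R\otimes C$-module becomes flat over $C$ after one nonzero element of $C$ is inverted \cite[Theorem 0.1]{ASZ}. Second, if $B$ is a prime factor of $R$, then $Z$ is a finitely generated field over $\K$. Indeed $(\Frac B)\otimes Z$ is noetherian and free over $Z\otimes Z$, so $Z\otimes Z$ is noetherian, and this implies finite generation \cite{Vamos}.

\begin{proposition}\label{centre}
Let $B$ be a prime factor of a strongly noetherian algebra $R$ which satisfies the weak Dixmier-Moeglin equivalence. Let $C$ be a regular affine subalgebra of $Z=\mc Z(\Frac B)$ with field of fractions $Z$. Then for almost all $\fq\in\Refl B$, the ring $\mc O_\fq$ is the localisation of $C$ at a height one prime $\fh(\fq)$. The map $\fq\mapsto\fh(\fq)$ has finite fibres.
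\begin{proof}
By Lemma \ref{generic}, each element of $Z$ lies in $\mc O_\fq$ for almost all $\fq$. So we may invert an element of $C$ and assume that the ring $BC$ is flat over $C$. Choose a nonzero ideal $I$ of $B$ which multiplies a finite set of generators of $C$ into $B$, and discard the finitely many $\fq$ which contain $I$. Then $C\subseteq\mc O_\fq$, and we set $\fh=C\cap\ker\chi_\fq$. Any finitely generated one-sided $B$-submodule of $BC$ is multiplied into $B$ by a power of $I$.

Suppose that $\fh$ has height at least two. Then it contains a regular sequence $f,g$, and $fI^m+gI^m\subseteq\fq$ for some $m$. For $x\in\fq^*$ and $a\in I^m$, both $xaf$ and $xag$ lie in $BC$. By flatness, $g$ is a nonzerodivisor on $BC/fBC$, and so $xa\in BC$. Hence $xI^{m'}\subseteq B$ for some $m'$. Since $\fq^*$ is finitely generated on the left, a power of $I$ lies in $\fq^{**}=\fq$. This is a contradiction.

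Suppose that $\fh=0$, so that $\mc O_\fq=Z$. Then $\chi_\fq$ extends the map $B\to\Frac(B/\fq)$ to $BZ$. The kernel $\fq'$ of the extended map is a prime of $BZ$ with $\fq'\cap B=\fq$. We claim that $\fq'$ is reflexive. It is finitely generated as a right ideal, so $J\fq'\subseteq\fq Z$ for some ideal $J\not\subseteq\fq$ of $B$. Thus $\fq^*J\subseteq\fq'^*$. If $y\in\fq'^{**}$, then $y\in BZ$, and $\fq^*Jy$ is a finitely generated left $B$-submodule of $BZ$. So $\fq^*JyJ'\subseteq B$ for some ideal $J'\not\subseteq\fq$. This gives $JyJ'\subseteq\fq$, whence $y\in\fq'$, as claimed. Now $BZ$ is a prime factor of $R\otimes Z$ whose zero ideal is rational over $Z$. Hence $\Refl(BZ)$ is finite, and $\fh=0$ for only finitely many $\fq$.

For every remaining $\fq$, the local ring $\mc O_\fq$ dominates the discrete valuation ring $C_\fh$, and so equals it. Finally, if $0\neq f\in\fh$ and $fI^m\subseteq B$, then every $\fq$ with $\fh(\fq)=\fh$ contains $fI^m$. There are finitely many such $\fq$ by Lemma \ref{generic}.
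\end{proof}
\end{proposition}

\section{The commutative case}\label{s:comm}
The next proposition is due to Cantat \cite{Cantat} in part (i), and to Jouanolou \cite{Jou} and Hrushovski in part (ii).

\begin{proposition}\label{comm}
Let $C$ be a regular commutative affine domain over $\K$, with field of fractions $Z$.
\begin{enumerate}[(i)]
\item Let $\tau$ be a $\K$-automorphism of $Z$ whose fixed field is algebraic over $\K$. Then only finitely many finite $\tau$-orbits consist of rings $C_\fh$ with $\fh$ a prime of height one.
\item Let $\partial$ be a $\K$-linear derivation of $C$ whose field of constants in $Z$ is algebraic over $\K$. Then only finitely many height one primes of $C$ are $\partial$-stable.
\end{enumerate}
\begin{proof}
For algebraically closed $\K$, these are \cite[Corollaries 1.3 and 1.2]{BMT}; an orbit as in (i) defines a totally invariant hypersurface. In general, the algebraic closure $\K'$ of $\K$ in $Z$ is finite over $\K$ and lies in $C$. It is killed by $\partial$ and fixed by a power of $\tau$. Replacing $\tau$ by this power changes the fixed field by an algebraic extension.

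Now pass to the regular domain $C\otimes_{\K'}\overline\K$. Its field of fractions is $Z\otimes_{\K'}\overline\K$, in which the fixed field, or the field of constants, is $\overline\K$. The finitely many primes above a finite orbit form a union of finite orbits. The primes above a $\partial$-stable prime are $\partial$-stable, because in characteristic zero the primes minimal over a $\partial$-stable ideal are $\partial$-stable \cite[Lemma 3.3.3]{DixBook}.
\end{proof}
\end{proposition}

\section{Prime factors of Ore extensions}\label{s:primer}
In this section $R$ is any noetherian $\K$-algebra and $S=R[y;\sigma,\delta]$, with $yr=\sigma(r)y+\delta(r)$. We fix a prime $P$ of $S$ and set $T=S/P$. Let $W$ be the simple $\Frac T$-module and let $F=\End W$. Then $W$ is a finite-dimensional left vector space over the division ring $F$, and $\mc Z(F)=\mc Z(\Frac T)$.

For an $R$-module $X$, the twist $X^{\sigma^k}$ is $X$ with the action $x\cdot r=x\sigma^k(r)$. The module $X\otimes_RS=\bigoplus_kX\otimes y^k$ is filtered by degree in $y$, with $k$th layer $X^{\sigma^k}$. The \emph{translates} of a prime $Q$ of $R$ are the primes $\sigma^k(Q)$. Since $R$ is noetherian, distinct translates are incomparable.

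The use of induced modules to study the primes of $S$, and the first assertion of the next lemma, go back to Goodearl and Letzter \cite{GLmem}, whose detailed results concern the $q$-skew case. We assume no relation between $\sigma$ and $\delta$.

\begin{lemma}\label{artinian}
The set $\Min P$ of primes of $R$ minimal over $P\cap R$ consists of translates of one prime. An element of $R$ is regular in $T$ if and only if it is regular modulo every member of $\Min P$. Inverting the set $\mc C(P)$ of these elements gives an artinian quotient ring $A(P)\subseteq\Frac T$ of $R/(P\cap R)$.
\begin{proof}
Let $W_1$ be a simple $(F,R)$-sub-bimodule of $W$, and let $Q$ be its annihilator in $R$. Then $Q$ is prime. The torsion submodule of $W_1$ over $R/Q$ is a finite-dimensional sub-bimodule, so it is killed by a regular element and must be zero. Thus regular elements of $R/Q$ act bijectively on $W_1$.

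The sub-bimodules $W_{i+1}=\sum_{k\le i}W_1y^k$ increase to a nonzero $(F,T)$-sub-bimodule, which is all of $W$. Each nonzero factor $W_{i+1}/W_i$ is isomorphic to $W_1^{\sigma^i}$. Hence $\Min P$ consists of the annihilators $\sigma^{-i}(Q)$ of these factors. An element of $R$ acts bijectively on $W$ if and only if it does so on every factor, which proves the second assertion. The third follows from Small's theorem \cite[Corollary 4.1.4]{MR}.
\end{proof}
\end{lemma}

The simple $A(P)$-modules are the simple modules over the rings $\Frac(R/Q)$ with $Q\in\Min P$. Every $R$-linear map between $A(P)$-modules is $A(P)$-linear. We note three further consequences.
\begin{enumerate}[({O}1)]
\item An ideal of $R$ which lies in no member of $\Min P$ meets $\mc C(P)$.
\item If $N$ is a nonzero $R$-submodule of an $A(P)$-module, then $\Ass N$ meets $\Min P$. Indeed $N$ meets a simple submodule of $NA(P)$. This applies to every nonzero $R$-submodule of a torsion-free $T$-module.
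\item Let $V$ be a simple $A(P)$-module. A nonzero $R$-linear map from $V^{\sigma^k}$ to an $A(P)$-module is injective, and its image is a simple $A(P)$-submodule. Indeed the annihilator of $V^{\sigma^k}$ cannot meet $\mc C(P)$, so it belongs to $\Min P$ by (O1), and then $V^{\sigma^k}$ is itself a simple $A(P)$-module.
\end{enumerate}

\begin{proposition}\label{structure}
One of the following holds.
\begin{enumerate}[(a)]
\item $\Frac T$ has finite length as a right $A(P)$-module.
\item $\Min P$ is a finite $\sigma$-orbit, and there are $Q\in\Min P$ and a simple $\Frac(R/Q)$-module $V$ such that $M=V\otimes_RS$ embeds in $W$ and has the following properties.
\begin{enumerate}[(1)]
\item $M$ is an $A(P)$-submodule of $W$.
\item $E=\End_SM$ is an Ore extension $\Delta[w;\tau,\partial]$ of the division ring $\Delta=\End_RV$, and $M$ is a free left $E$-module of finite rank.
\item There is $\ell\ge1$ such that $\sigma^\ell(Q)=Q$ and $\tau$ acts as $\sigma^\ell$ on $\mc Z(\Delta)=\mc Z(\Frac R/Q)$.
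\item $F=\Frac E$.
\end{enumerate}
\end{enumerate}
\begin{proof}
Write $A=A(P)$. Take a simple $A$-submodule $V$ of $W$, set $M=V\otimes_RS$, and let $\varphi\colon M\to W$ be the natural map. Let $M_k$ be the part of $M$ of degree at most $k$. By (O3) and induction, each $\varphi(M_k)$ is an $A$-submodule, and the map $M_k/M_{k-1}\to W/\varphi(M_{k-1})$ is injective or zero.

If it is zero for some $k$, then $\varphi(M)=\varphi(M_{k-1})$ has finite length over $A$. By (A2), so does $TA$. For regular $c\in T$, the module $c^{-1}TA$ contains $TA$ and is isomorphic to it, so the two are equal. Hence $\Frac T=TA$, and (a) holds.

Otherwise $\varphi$ is injective. Then (1) holds and every $V^{\sigma^k}$ is a simple $A$-module, so $\Min P$ is a finite orbit. Let $V'$ be a simple $A$-module and let $f\colon V'\to M$ be a nonzero map. Define its \emph{degree} to be the least $n$ with $f(V')\subseteq M_n$. Then $f$ induces an isomorphism $V'\to M_n/M_{n-1}$. Its extension to $V'\otimes_RS$ therefore maps the $k$th layer isomorphically onto the $(k+n)$th layer of $M$. So this extension is injective, and
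\begin{equation}\label{division}
M=f(V'\otimes_RS)\oplus M_{n-1}\quad\text{as $R$-modules.}
\end{equation}
In particular $V'\otimes_RS$ also embeds in $W$, and degrees add under composition.

We claim that some such $f$ has positive degree. Let $a_1,\ldots,a_s$ generate the radical $\mf n$ of $A$ as a right ideal. The $\Delta$-linear map $m\mapsto(ma_1,\ldots,ma_s)$ sends $\ann_M\mf n^{j+1}$ into $(\ann_M\mf n^j)^s$, and its kernel is the socle of $M$. As $\mf n$ is nilpotent and $M$ is infinite-dimensional over $\Delta$, the socle is infinite-dimensional. It is therefore larger than $M_0$, which proves the claim.

Repeat this with $V'$ in place of $V$, and so on. There are finitely many simple $A$-modules, so one of them recurs. After replacing $V$ by that module, $M$ has an endomorphism of positive degree.

Identify $E$ with $\Hom_R(V,M)$, and let $w\in E$ have least positive degree $\ell$. By \eqref{division}, every $e\in E$ is uniquely $we'+d$ with $e'\in E$ and $d$ of degree less than $\ell$, that is, $d\in\Delta$. Hence $E=\bigoplus_iw^i\Delta$. Let $\overline w\colon V\to V^{\sigma^\ell}$ be the isomorphism induced by $w$, and set $\tau(d)=\overline w\,d\,\overline w^{-1}$ for $d\in\Delta$. Then $\tau$ is an automorphism of $\Delta$, and $wd-\tau(d)w$ lies in $\Delta$ because it has degree less than $\ell$. Equation \eqref{division} also gives $M=\bigoplus_iw^iM_{\ell-1}$. This proves (2). The centre of $\Frac(R/Q)$ acts on $V$ as the centre of $\Delta$, and $\overline w(vz)=\overline w(v)\sigma^\ell(z)$ for $z$ in this centre. This proves (3).

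Since $W=\widehat M$, we have $\Frac E\subseteq F$. The subspace $(\Frac E)M$ is $T$-stable and finite-dimensional over $\Frac E$. Regular elements of $T$ act bijectively on it, so it equals $W$. Given $f\in F$ and $0\neq v\in V$, we can therefore find $0\neq e\in E$ with $ef(v)\in M$. Then $ef(V)=ef(v)A\subseteq M$, so $ef\in E$. This proves (4).
\end{proof}
\end{proposition}

The following fact about Ore extensions of division algebras is well known; see \cite{LLLM}.

\begin{lemma}\label{onePrime}
If the centre of $\Frac E$ is algebraic over $\K$, then $E=\Delta[w;\tau,\partial]$ has at most one nonzero prime ideal.
\begin{proof}
Every nonzero ideal of $E$ is $Eg=gE$ for a monic $g$. If $\tau$ is inner, rescale $w$ so that $\tau=\mathrm{id}$. Comparing degrees then shows that $g$ is central, so $g=1$ and $E$ is simple.

Let $\tau$ be outer, and let $Eg$ and $Eh$ be distinct nonzero primes, with $g,h$ monic of degrees $m,n$. Conjugation by $g$ acts as $\tau^m$ on $\Delta$ and sends $w$ into $w+\Delta$, and similarly for $h$. So conjugation by $z=g^nh^{-m}$ fixes $\Delta$ and sends $w$ to some $w+b$. The defining relations of $E$ give $bd=\tau(d)b$ for all $d\in\Delta$, whence $b=0$. Thus $z$ is central, so it is algebraic over $\K$ and $z^{-1}\in\K[z]\subseteq E[h^{-1}]$. It follows that a power of $h$ lies in $Eg$. This is impossible, since $h$ is normal and $Eh$ is a maximal ideal.
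\end{proof}
\end{lemma}

\section{The weak Dixmier-Moeglin equivalence for Ore extensions}\label{s:ascent}
We keep the notation of Section \ref{s:primer}. We now assume that $R$ is strongly noetherian and satisfies the weak Dixmier-Moeglin equivalence, and that $P$ is rational. We shall prove that $\Refl T$ is finite. For a prime $\fp$ of $T$, the symbols $\Min\fp$, $\mc C(\fp)$, and $A(\fp)$ refer to its preimage in $S$.

\begin{lemma}\label{discard}
Let $\mf a$ be an ideal of $R$ which lies in no member of $\Min P$. Then for almost all $\fp\in\Refl T$, no member of $\Min\fp$ contains $\mf a$. In particular, a prime which strictly contains a member of $\Min P$ belongs to $\Min\fp$ for only finitely many $\fp\in\Refl T$.
\begin{proof}
By (O1), there is $c\in\mf a\cap\mc C(P)$. By Lemmas \ref{generic} and \ref{artinian}, $c\in\mc C(\fp)$ for almost all $\fp$.
\end{proof}
\end{lemma}

\subsection{The case of finite length}

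\begin{proposition}\label{finite}
In case (a) of Proposition \ref{structure}, $\Refl T$ is finite.
\begin{proof}
We first show that the members of $\Min P$ are rational. Let $W_1$ and $Q$ be as in the proof of Lemma \ref{artinian}. As $W_1$ is finitely generated over $\Frac(R/Q)$, the ring $\End_RW_1$ is finite-dimensional as a left $F$-space. It contains $\mc Z(\Frac R/Q)$, which commutes with $F$. Elements which commute with $F$ and are linearly dependent over $F$ are already dependent over $\mc Z(F)$. So every element of $\mc Z(\Frac R/Q)$ is algebraic over $\mc Z(F)$, and hence over $\K$. Thus $Q$ and its translates are rational, and $\Refl(R/Q)$ is finite for each $Q\in\Min P$.

Let $T_n$ be the image of $\sum_{k\le n}Ry^k$ in $T$, and let $J_n$ be the ideal $\{r\in R\mid ry^n\in T_{n-1}\}$. Multiplying by $y$ on the right and on the left gives $J_n+\sigma(J_n)\subseteq J_{n+1}$. Hence there is an ideal $J=\sigma(J)$ with $J_n=J$ for all large $n$. Fix such an $n$, large enough that $L=T_n$ satisfies $LA(P)=\Frac T$. There is $c\in\mc C(P)$ with $y^{n+1}c\in L$. Then $\sigma^{n+1}(c)\in J$, so $c\in J$. Therefore $cT_k\subseteq T_{k-1}$ for all $k>n$. It follows that left multiplication by a power of $c$ carries any finitely generated $R$-submodule of $T$ into $L$.

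Let $\fp\in\Refl T$ lie outside the finite set $\Ass(T/cT)$, and let $N\subseteq\widehat T/T$ be a nonzero torsion-free $T/\fp$-module. The kernel of left multiplication by $c^m$ on $\widehat T/T$ has a finite filtration with factors $T/cT$, so it meets $N$ trivially. By (O2), $N$ contains a nonzero finitely generated $R$-submodule $X$ which is torsion-free over $R/\fq$ for some $\fq\in\Min\fp$.

Lift $X$ to a finitely generated $R$-submodule $X'$ of $\widehat T$, and choose $m$ with $c^m(X'\cap T)\subseteq L$. Left multiplication by $c^m$ induces a map $X\to\widehat T/L$. This map is injective, because its composite with $\widehat T/L\to\widehat T/T$ is injective. Thus $\fq\in\Ass_R(\widehat T/L)$.

A composition series of $\widehat T$ over $A(P)$ induces a finite filtration of $\widehat T/L$. Each factor has the form $V/U$, where $V$ is a simple $\Frac(R/Q)$-module with $Q\in\Min P$, and $U$ is a nonzero finitely generated $R$-submodule. By Lemma \ref{lattice} and the first paragraph, $\Ass(V/U)$ is a finite set of primes which strictly contain $Q$. So there are finitely many possibilities for $\fq$, and Lemma \ref{discard} finishes the proof.
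\end{proof}
\end{proposition}

\subsection{The induced case}
Suppose now that case (b) of Proposition \ref{structure} holds. The centre of $\Frac E=F$ is then algebraic over $\K$. Choose a nonzero finitely generated $R$-submodule $U$ of $V$, and set $L=U\otimes_RS\subseteq M$. This is a finitely generated $T$-module with $\widehat L=W$. By Lemma \ref{lattice} and (A1), almost every $\fp\in\Refl T$ belongs to
\begin{equation}\label{twokinds}
\Ass_T(W/M)\cup\Ass_T(M/L).
\end{equation}
A similar division of reflexive primes into two kinds appears in Chamarie's work on Krull orders \cite{Chamarie}.

\begin{proposition}\label{horizontal}
Only finitely many $\fp\in\Refl T$ belong to $\Ass(W/M)$.
\begin{proof}
Let $\fp$ be such a prime. Since $W/M$ is an $A(P)$-module, the elements of $\mc C(P)$ are regular modulo $\fp$, by (A2). So $\Frac(T/\fp)$ is a left $A(P)$-module. As $V=U\otimes_RA(P)$, the natural map
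\[
L(\fp)=U\otimes_R\Frac(T/\fp)\longrightarrow V\otimes_R\Frac(T/\fp)=M(\fp)
\]
is an isomorphism. Thus $M(\fp)$ is an $(E,\Frac(T/\fp))$-bimodule which is finitely generated on the right.

The prime $\fp$ contains a regular element $b$ of $T$. It acts injectively on the finitely generated free $E$-module $M$, so $M/Mb$ is a torsion $E$-module. Hence so is $M(\fp)$. Finite generation on the right and the Ore condition in $E$ now show that $M(\fp)$ has nonzero annihilator in $E$. Let $g$ generate the nonzero prime of $E$ if there is one (Lemma \ref{onePrime}), and let $g=1$ otherwise. Then a power of $g$ kills $M(\fp)$.

On the other hand, apply Lemma \ref{specialise}(i) to the inclusion $L\to L+gL$ and to the map $g\colon L\to L+gL$. This shows that $g$ acts bijectively on $M(\fp)$ for almost all of our primes $\fp$. For these we get $L(\fp)\cong M(\fp)=0$. By Lemma \ref{specialise}(ii), there are only finitely many of them.
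\end{proof}
\end{proposition}

\begin{lemma}\label{periodic}
If $\fp\in\Ass(M/L)$, then $\Min\fp$ is a finite $\sigma$-orbit, and it meets $\Ass_R(V/U)$.
\begin{proof}
Let $N$ be a nonzero torsion-free $T/\fp$-submodule of $M/L=(V/U)\otimes_RS$. Choose a nonzero $n\in N$ of least degree $k$. Taking leading coefficients embeds $nR$ in $(V/U)^{\sigma^k}$. By (O2), we may replace $n$ by a multiple and assume that $nR$ is torsion-free over $R/\fq'$ with $\fq'\in\Min\fp$. Then $\sigma^k(\fq')\in\Ass(V/U)$.

For each $j\ge0$, the leading coefficients of $nRy^j$ give an $R$-subquotient of $N$ isomorphic to $(nR)^{\sigma^j}$. Its annihilator $\sigma^{-j}(\fq')$ contains a member of $\Min\fp$. The two are translates of each other, so they are equal. Hence the finite set $\Min\fp$ is the whole orbit of $\fq'$.
\end{proof}
\end{lemma}

\begin{proposition}\label{vertical}
Only finitely many $\fp\in\Refl T$ belong to $\Ass(M/L)$.
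\begin{proof}
Set $B=R/Q$ and $Z=\mc Z(\Frac B)=\mc Z(\Delta)$. We identify the primes of $B$ with the primes of $R$ which contain $Q$.

\smallskip\noindent\emph{Step 1: the operators on $Z$.} There are three cases.
\begin{enumerate}[(I)]
\item $\tau(z)\ne z$ for some $z\in Z$. Then $w'=wz-zw$ has degree one in $w$ and satisfies $w'd=\tau(d)w'$ for all $d\in\Delta$. So the fixed field $Z^\tau$ is central in $E$, and is algebraic over $\K$.
\item $\tau$ is trivial on $Z$ and $\partial(Z)=0$. Then $Z$ is central in $E$, and is algebraic over $\K$.
\item $\tau$ is trivial on $Z$ and $\partial(z)\neq0$ for some $z\in Z$. Expanding $w(zd)=w(dz)$ gives $\partial(z)d=\tau(d)\partial(z)$. After replacing $w$ by $\partial(z)^{-1}w$, we may assume that $\tau=\mathrm{id}$. Then $\partial$ restricts to a derivation of $Z$. Its constants are central in $E$, and are algebraic over $\K$.
\end{enumerate}
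Choose a regular affine subalgebra $C$ of $Z$ with field of fractions $Z$. In case (III), invert one element so that $\partial(C)\subseteq C$.

\smallskip\noindent\emph{Step 2: reduction to divisors of $C$.} Let $\fp\in\Refl T\cap\Ass(M/L)$, and let $\Omega(\fp)$ be the set of members of $\Min\fp$ which contain $Q$. By Lemmas \ref{periodic}, \ref{lattice}, and \ref{discard}, for almost all $\fp$ there is $\fq_0\in\Omega(\fp)\cap\Refl B$.

By Lemma \ref{discard} we may also assume that no member of $\Min\fp$ contains $Q+Q'$, where $Q'\ne Q$ is one of the finitely many translates of $Q$. If $\sigma^k(\fq_0)$ contains $Q$, it follows that $\sigma^k(Q)=Q$. Hence $\Omega(\fp)\subseteq\Refl B$. Discarding finitely many more $\fp$, we may assume that the conclusion of Proposition \ref{centre} holds for every $\fq\in\Omega(\fp)$.

It now suffices to find, for almost every $\fp$, some $\fq\in\Omega(\fp)$ with $\fh(\fq)$ in a fixed finite set. Indeed, each value of $\fh$ comes from finitely many $\fq$, and each $\fq$ comes from finitely many $\fp$.

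In case (I), the finite set $\Omega(\fp)$ is stable under $\sigma^\ell$. So the rings $\mc O_\fq=C_{\fh(\fq)}$ with $\fq\in\Omega(\fp)$ form a finite $\tau$-stable set, and Proposition \ref{comm}(i) applies. In case (II), $C$ is a field and has no height one primes, so no $\fp$ remains.

\smallskip\noindent\emph{Step 3: case (III).} By Proposition \ref{comm}(ii), it suffices to show that, for almost all $\fp$, some $\fh(\fq)$ with $\fq\in\Omega(\fp)$ is $\partial$-stable.

The subalgebra $C[w;\partial]$ of $F=\End\widehat L$ is finitely presented. By Lemma \ref{specialise}, for almost all $\fp$ it acts on the nonzero module $L(\fp)=U\otimes_R\Frac(T/\fp)$. Since $\partial(f)=wf-fw$ for $f\in C$, the annihilator $\mf b$ of $L(\fp)$ in $C$ is a proper $\partial$-stable ideal. We shall locate its minimal primes.

Let $z_1,\ldots,z_s$ generate $C$. Choose an ideal $\mf a\supsetneq Q$ of $R$ with $z_i(\mf a/Q)\subseteq B$ for all $i$. By (O1) there is $c\in\mf a\cap\mc C(P)$. Let $c_i\in R$ lift $z_i\overline c\in B$. For almost all $\fp$ we have $c\in\mc C(\fp)$. Since $z_i$ sends $uc$ to $uc_i$ for $u\in U$, it follows that
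\begin{equation}\label{action}
(z_i)_\fp(u\otimes\xi)=(z_i)_\fp(uc\otimes c^{-1}\xi)=u\otimes c_ic^{-1}\xi
\end{equation}
for all $u\in U$ and $\xi\in\Frac(T/\fp)$. Here $c_ic^{-1}$ lies in the artinian ring $A(\fp)$.

As a left $A(\fp)$-module, $\Frac(T/\fp)$ has a finite filtration in which each factor $X$ is a module over $\Frac(R/\fq)$ for some $\fq\in\Min\fp$. By \eqref{action}, the induced filtration of $L(\fp)$ is $C$-stable. Its factors are quotients of the modules $U\otimes_RX$.

If $Q\not\subseteq\fq$, then $QX=X$ and $U\otimes_RX=0$. If $\fq\in\Omega(\fp)$, then $c_ic^{-1}$ acts on $X$ as $\chi_\fq(z_i)$. So each $f\in C$ acts on the corresponding factor through $\chi_\fq(f)$, which is either zero or invertible. Hence the annihilator in $C$ of each nonzero factor is $\fh(\fq)$ for some $\fq\in\Omega(\fp)$.

The ideal $\mf b$ lies in each of these annihilators and contains their product. In particular $\mf b\neq0$, so these height one primes are minimal over $\mf b$. They are therefore $\partial$-stable \cite[Lemma 3.3.3]{DixBook}, as required.
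\end{proof}
\end{proposition}

\begin{theorem}\label{ascent}
If a strongly noetherian algebra $R$ satisfies the weak Dixmier-Moeglin equivalence, then so does every homomorphic image of every Ore extension $R[y;\sigma,\delta]$.
\begin{proof}
The hypotheses on $R$ survive extension of the base field, so it suffices to treat a rational prime $P$ of $R[y;\sigma,\delta]$. In case (a) of Proposition \ref{structure}, apply Proposition \ref{finite}. In case (b), combine \eqref{twokinds} with Propositions \ref{horizontal} and \ref{vertical}.
\end{proof}
\end{theorem}

\begin{remark}
By Lemma \ref{generic}, a locally closed prime has only finitely many reflexive primes above it. So Theorem \ref{ascent} also applies to iterated Ore extensions of any strongly noetherian algebra which satisfies the usual equivalence over every extension field. Enveloping algebras of finite-dimensional Lie algebras are examples \cite{IS}.
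\end{remark}

\section{The Dixmier-Moeglin equivalence for Ore towers}\label{s:towers}
Ore towers are strongly noetherian. They are also constructible algebras, so they satisfy the noncommutative Nullstellensatz \cite[Theorem 9.4.21]{MR}. In this section $S$ is an Ore tower, $P$ is a prime of $S$, and $T=S/P$.

\subsection{Rational ideals}

\begin{proof}[Proof of Theorem \ref{A}]
Rational primes of commutative affine algebras are maximal, so these algebras satisfy the weak Dixmier-Moeglin equivalence. By Theorem \ref{ascent} and induction, so does $S$. Hence $\Refl T$ is finite if $P$ is rational.

Conversely, let $z\in\mc Z(\Frac T)$ be transcendental over $\K$. Set $T'=T[z]$, and choose a regular $c\in T$ with $cz\in T$. Every element of $T'$ is multiplied into $T$ by a power of $c$. Let $f$ run over the monic irreducible elements of $\K[z]$. Infinitely many of them are nonunits of $T'$. Otherwise, inverting their product would give an Ore tower containing $\K(z)$ in its centre, contrary to the Nullstellensatz.

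The noetherian modules $T'/cT'$ and $T'/T'c$ have $f$-torsion for only finitely many $f$. For every other $f$, the element $c$ is regular modulo $fT'$. Take such an $f$ which is a nonunit, and set $\mf a_f=T\cap fT'$. Choose $m$ with $c^mf^{-1}\mf a_f\subseteq T$. Then $t\mapsto c^mf^{-1}t$ embeds $T/\mf a_f$ in $\widehat T/T$. By (A3) there is $\fp_f\in\Ass(T/\mf a_f)$, and $\fp_f$ is reflexive by Lemma \ref{lattice}.

The prime $\fp_f$ contains no power of $c$, because $c$ is regular modulo $\mf a_f$. But for $f\neq g$ we have $1\in f\K[z]+g\K[z]$, so $\mf a_f+\mf a_g$ contains a power of $c$. The primes $\fp_f$ are therefore distinct, and $\Refl T$ is infinite.
\end{proof}

Following the idea of \cite{BLN}, we can extend Theorem \ref{A} to all rationality degrees. Define the \emph{reflexive degree} of $P$ by noetherian induction, as follows. If $\Refl(S/P)$ is finite, set $\refdeg P=0$. Otherwise set $\refdeg P=d+1$, where $d$ is the least integer which is the reflexive degree of infinitely many members of $\Refl(S/P)$, or $d=\infty$ if there is no such integer.

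\begin{theorem}\label{strong}
If $\K$ is uncountable, then $\refdeg P=\ratdeg P$ for every prime ideal $P$ of an Ore tower.
\begin{proof}
By Theorem \ref{A} and noetherian induction, we may assume that $d=\ratdeg P$ is positive and that the result holds for all larger primes. By Proposition \ref{centre}, for almost all $\fp\in\Refl T$ the residue field of $\mc O_\fp$ has transcendence degree $d-1$. This field embeds in $\mc Z(\Frac T/\fp)$. It suffices to show that the embedding is onto for infinitely many $\fp$.

Let $z$ be as in the preceding proof. Since $T[z]$ has countable dimension, $z-\lambda$ is a unit of $T[z]$ for only countably many $\lambda\in\K$. That proof therefore shows that $\Refl T$ is uncountable.

By the L\"owenheim-Skolem theorem, there is a countable subring $T_0$ of $T$ which generates $T$ over $\K$ and has the following properties. It is an order in a simple artinian subring $\Lambda$ of $\Frac T$, and the centre $Z_0$ of $\Lambda$ is central in $\Frac T$. By Lemma \ref{generic}, for all but countably many $\fp$ we have $Z_0\subseteq\mc O_\fp$, and the regular elements of $T_0$ are regular modulo $\fp$. Then $\Lambda$ embeds in $\Frac(T/\fp)$, compatibly with $\chi_\fp$ on $Z_0$.

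Let $Z_1$ be the field generated by $\K$ and $\chi_\fp(Z_0)$. The ring $\Lambda Z_1\cong\Lambda\otimes_{Z_0}Z_1$ is simple with centre $Z_1$, and it contains $T/\fp$. A central element of $\Frac(T/\fp)$ multiplies a nonzero ideal of this simple ring into the ring, and so belongs to it. Hence $\mc Z(\Frac T/\fp)=Z_1\subseteq\chi_\fp(\mc O_\fp)$.
\end{proof}
\end{theorem}

\subsection{Normal separation}

\begin{proof}[Proof of Theorem \ref{B}(i)]
By the Nullstellensatz, we need only show that a rational prime $P$ is locally closed. Choose a nonzero normal element in each of the finitely many members of $\Refl T$, and let $a$ be their product. Then $a$ is nonzero and normal.

Let $\mf m$ be a nonzero prime of $T$, and let $b\in\mf m$ be nonzero and normal. The bimodule $X=Tb^{-1}/T=b^{-1}T/T$ is noetherian on the left. So for some $n$, the elements $a^n$ and $a^{n+1}$ have the same annihilator in $X$. Then $a$ acts injectively on the sub-bimodule $Xa^n$. But every member of $\Ass(Xa^n)$ is reflexive, and so contains $a$. By (A3), $Xa^n=0$. Thus $a^n\in bT\subseteq\mf m$, and $a\in\mf m$ because $a$ is normal. Hence $a$ lies in every nonzero prime of $T$.
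\end{proof}

\begin{remark}
The conclusion cannot be improved to the strong equivalence of \cite{BLN}. The complex group algebra of the discrete Heisenberg group is an Ore tower, and it has normal separation \cite{Roseblade}. Its zero ideal has rationality degree one. However, if $z$ is the central generator, then the maximal ideals containing some $z-\zeta$, with $\zeta$ a root of unity, have height at least two and intersect in zero.
\end{remark}

\subsection{Tauvel's height formula}
Suppose now that $S$ is of PBW type. This holds, for example, if
\[
S=\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]\quad\text{with}\quad\sigma_j(x_i)\in\K^\times x_i+\K\langle x_1,\ldots,x_{i-1}\rangle\text{ for }i<j,
\]
whatever the $\delta_j$ are: give the $x_i$ rapidly increasing degrees.

The prime factor $T$ is also of PBW type, so its associated graded algebra is noetherian and connected, with enough normal elements. By a theorem of Yekutieli and Zhang \cite[Corollary 6.9]{YZ}, $T$ has a dualizing complex $D$ such that
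\begin{equation}\label{grade}
\min\{q\mid\Ext^q_T(N,D)\neq0\}=-\GKdim N
\end{equation}
for every nonzero finitely generated module $N$. The cohomology modules of $D$ are finitely generated. Recall also that a finitely generated torsion module over a prime noetherian algebra $B$ has Gelfand-Kirillov dimension at most $\GKdim B-1$ \cite[Chapter 5]{KL}.

\begin{theorem}\label{codim}
A prime $P$ of an Ore tower $S$ of PBW type is rational if and only if there are only finitely many primes $P'\supset P$ with $\GKdim S/P'=\GKdim S/P-1$.
\begin{proof}
Set $d=\GKdim T$ and $\omega=H^{-d}D$. By \eqref{grade}, $\omega$ is the lowest nonzero cohomology module of $D$, and it is torsion-free. For each nonzero prime $\fp$ of $T$ there is an exact sequence of $T/\fp$-modules
\[
0\to\Ext^1_T(T/\fp,\omega)\to\Ext^{1-d}_T(T/\fp,D)\to\Hom_T(T/\fp,H^{1-d}D).
\]
Its first term is the annihilator of $\fp$ in $\widehat\omega/\omega$. If $\fp\in\Ass(\widehat\omega/\omega)$, then the middle term is nonzero, so $\GKdim T/\fp=d-1$.

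Conversely, suppose that $\GKdim T/\fp=d-1$, so that the middle term is nonzero. Let $x$ be a regular element of $T/\fp$. The cokernel $N$ of left multiplication by $x$ on $T/\fp$ has dimension at most $d-2$, so $\Ext_T^{1-d}(N,D)=0$. Hence $x$ acts injectively on the middle term, which is therefore torsion-free. By (A1), $\fp$ belongs to $\Ass(\widehat\omega/\omega)$ or to the finite set $\Ass H^{1-d}D$.

By Lemma \ref{lattice}, the set of primes with $\GKdim T/\fp=d-1$ thus differs from $\Refl T$ by a finite set. The result now follows from Theorem \ref{A}.
\end{proof}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $P$ be rational, and let $P'/P$ be a height one prime of $T$. Since $S$ is prime and catenary, $\operatorname{ht}P'=\operatorname{ht}P+1$. Tauvel's formula then gives $\GKdim S/P'=\GKdim S/P-1$. By Theorem \ref{codim}, $T$ has only finitely many height one primes. All heights are finite, because $\GKdim S$ is finite. So every nonzero prime of $T$ contains the product of the height one primes, and $P$ is locally closed.
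\end{proof}

\end{document}
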